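\documentclass[12pt]{article}
\usepackage[textwidth=6in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\indep}{\perp\!\!\!\perp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\expit}{expit}
\allowdisplaybreaks

\begin{document}
\title{\Large An instrumental variable approach to optimal treatment regimes without homogeneity assumptions}
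\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal treatment regimes are known to be identified by a binary instrumental variable when no unmeasured factor modifies both compliance and the treatment effect. We show that this homogeneity condition is the strongest member of a family of identifying conditions, and that it can be dropped when the instrument is rich enough. The method reweights the instrument so as to cancel the observed outcome distribution in one treatment arm. It identifies the optimal regime and the value function under a completeness condition, without monotonicity, rank similarity or additional proxies. For $m$ treatments and a confounder with $K\geq 2$ otherwise unrestricted classes, we find the exact threshold: the optimal regime is identified at almost every parameter value if and only if the instrument has at least $(m-1)K+1$ levels and the outcome takes at least $K$ values. For a general confounder, we give a condition on the observed data that is necessary and sufficient for identification in our model. We also construct a doubly robust classification-based estimator and treat dynamic regimes.
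\end{abstract}

\noindent{\bf keywords} Precision medicine, Optimal treatment regimes, Instrumental variable, Completeness, Unmeasured confounding

\section{Introduction}

An individualized treatment regime uses a patient's covariates to choose a treatment, and is optimal if it maximizes the mean outcome in the population. Regression and classification methods for learning such regimes are well developed \citep{murphy2003,qian2011,zhang2012,zhao2012}, but they require that all confounders be measured.

When some are not, an instrumental variable (IV) can help. A valid IV alone only bounds the treatment effect \citep{balke1997}, and the bounds often leave the decision open \citep{pu2021}. Building on \citet{wang2018}, \citet[Theorem 2.1]{cui2021a} identified the optimal regime with a binary IV under the assumption of no unmeasured common effect modifier. They identified the value function under the stronger assumption of independent compliance type; see also \citet{qiu2021}. \citet{han2021} gave an alternative condition on signs, and \citet{cui2021b} characterized when the conditional Wald ratio has the sign of the treatment effect. \citet{chen2025} and \citet{dong2025} allowed categorical and continuous instruments, and the former also covered several treatments and dynamic regimes. Their homogeneity conditions force the Wald ratios for all pairs of instrument values to agree. Such conditions fail in the common situation where the people who respond most to the instrument also gain most from treatment.

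In this paper, we use differences in compliance as a source of identification. If different instrument values recruit different mixtures of patients into treatment, a signed combination of these values can imitate an experiment in which everyone is treated. The right combination depends on the unmeasured confounder, but it can be recognized from the data, because it cancels the outcome distribution of the untreated.

We make three contributions. First, Theorem~\ref{thm:main} contains both parts of Theorem 2.1 of \citet{cui2021a}, and the general-instrument identification results above for a binary treatment, under conditions that are necessary and sufficient for our formula. Second, Theorems~\ref{thm:complete} and \ref{thm:threshold} remove homogeneity altogether, and the latter gives the exact number of instrument levels required. For example, with two treatments and a binary confounder, a three-level instrument such as a genotype suffices for almost every distribution, and a binary instrument does not. Third, Theorems~\ref{thm:converse} and \ref{thm:counter} show that the conditions we impose on the observed data cannot be removed.

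The closest construction is that of \citet{hanxu2023}. For a finite instrument, they use signed combinations of instrument values to bound counterfactual distributions, and obtain point identification when the instrument varies enough. In that case their weights are an affine transformation of ours. They assume that stochastic dominance is preserved from one potential outcome to the other, which relaxes rank similarity \citep{chernozhukov2005,vuong2017}. Their pair of conditions implies ours (Lemma~\ref{lem:suff}), and Theorems~\ref{thm:complete}(a) and \ref{thm:threshold} need no relation between the two potential outcomes. Linear combinations of instrument values also appear in \citet{heckman2018} and \citet{goff2024}, where they are determined by a postulated set of response types. Our use of completeness and of dual weighting and bridge equations is borrowed from proximal inference \citep{miao2018,cui2024} and nonparametric IV regression \citep{severini2012}. Unlike proximal methods, including the proximal IV method of \citet{yao2026}, we need no measurement beyond the instrument, treatment and outcome.

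Section~\ref{sec:method} presents the identification results and Section~\ref{sec:est} the estimator. Section~\ref{sec:example} gives a numerical example, Section~\ref{sec:dyn} treats dynamic regimes, and Section~\ref{sec:disc} concludes. All proofs are in the Appendix.

\section{Methodology}\label{sec:method}

We observe covariates $L$, an instrument $Z$ with values in an arbitrary standard Borel space, a treatment $A\in\{+1,-1\}$ and a real outcome $Y$. Let $U$ be an unmeasured confounder of any dimension, and let $Y_a$ be the potential outcome under treatment $a$, with $E(Y_a^2)<\infty$. This notation incorporates the exclusion restriction. A regime $\cD$ maps covariates to treatments and has value $E[Y_{\cD(L)}]$. The value is maximized by $\sign\{\Delta(L)\}$, where $\Delta(L)=E(Y_1-Y_{-1}|L)$.

\begin{assumption}\emph{(Consistency and latent unconfoundedness)}\label{a:latent}
$Y=Y_A$, and $Y_a\indep (Z,A)|L,U$ for every $a$.
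\end{assumption}

\begin{assumption}\emph{(IV independence)}\label{a:indep}
$Z\indep U|L$.
\end{assumption}

From now on, an expression in which $L$ does not appear refers to the conditional law in a stratum $L=l$, and assumptions are understood to hold for almost every $l$. Write
\[
I_b=I\{A=b\},\quad p_b(Z,U)=\Pr(A=b|Z,U),\quad \mu_a(U)=E(Y_a|U),\quad \widetilde\gamma=\mu_1-\mu_{-1}.
\]

\subsection{Optimal treatment regimes under homogeneity}

Let $Z\in\{+1,-1\}$ have probability function $f$, let $\widetilde\delta(U)=p_1(1,U)-p_1(-1,U)$, and suppose that $\delta=E(\widetilde\delta)\neq0$. Theorem 2.1 of \citet{cui2021a} concerns the functional
\begin{equation}\label{eq:ct}
E\left[\frac{Z}{\delta(L)f(Z|L)}\,AYI\{A=\cD(L)\}\right].
\end{equation}
It states that \eqref{eq:ct} has the same maximizers as the value function if $\Cov(\widetilde\delta,\widetilde\gamma)=0$ (no unmeasured common effect modifier), and equals the value function if $\widetilde\delta=\delta$ (independent compliance type). We shall replace the weight $Z/(\delta f)$ by one that also depends on the outcome distribution.

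\subsection{Identification with a general instrument}

For $b=\pm1$, choose a linear space $\cG_b$ of functions $g$ with $E\{g(Y)^2I_b\}<\infty$ that contains the constants. Examples are the constants, the affine functions, and all bounded measurable functions. The choice may depend on $l$ and on the observed law. Define
\begin{align*}
\cR_b&=\text{the closure in $L^2(Z)$ of }\big\{E[g(Y)I_b|Z]:g\in\cG_b\big\},\\
\cW_a&=\big\{w\in L^2(Z): E\{w(Z)\}=1,\ E\{w(Z)g(Y)I_{-a}\}=0\text{ for all }g\in\cG_{-a}\big\}.
\end{align*}
A weight in $\cW_a$ has total mass one and, as far as $\cG_{-a}$ can detect, leaves nobody in the other arm.

\begin{assumption}\emph{(IV relevance)}\label{a:rel}
The constant function $1$ belongs to neither $\cR_1$ nor $\cR_{-1}$.
\end{assumption}

This condition involves only observed variables. It holds if and only if $\cW_1$ and $\cW_{-1}$ are nonempty: for $w_a$ one can normalize the residual from projecting $1$ onto $\cR_{-a}$. When both spaces $\cG_b$ are the constants, it says that $\Pr(A=1|Z)$ is not constant. Choose $w_a(\cdot,l)\in\cW_a$, measurably in $l$, and set
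\begin{equation}\label{eq:V}
\omega=w_1-w_{-1},\qquad \cV(\cD)=E\big[\omega(Z,L)\,AYI\{A=\cD(L)\}\big].
\end{equation}
We assume throughout that $E|\omega(Z,L)Y|<\infty$.

For $\phi\in L^2(U)$, let $T_b\phi=E\{\phi(U)I_b|Z\}$. We call $\phi$ \emph{removable}, and write $\phi\in\cN$, if there is a constant $c$ such that
\begin{equation}\label{eq:N}
T_1\phi-c\in\cR_1\quad\text{and}\quad T_{-1}\phi+c\in\cR_{-1}.
\end{equation}
In words, the way the instrument sorts patients into each arm according to $\phi(U)$ can be reproduced, up to a common shift, by functions of the outcome observed in that arm. The set $\cN$ is a linear space, and it grows with $\cG_1$ and $\cG_{-1}$.

\begin{assumption}\emph{(Removable effect modification)}\label{a:weak}
$\widetilde\gamma\in\cN$.
\end{assumption}

\begin{assumption}\emph{(Removable confounding)}\label{a:strong}
$\mu_1\in\cN$ and $\mu_{-1}\in\cN$.
\end{assumption}

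\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{a:latent}--\ref{a:rel} hold.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{a:weak}, $\Delta(L)=E\{\omega(Z,L)Y|L\}$ and, over any class of regimes,
\[
\arg\max_{\cD}E[Y_{\cD(L)}]=\arg\max_{\cD}\cV(\cD).
\]
\item[(b)] Under Assumption~\ref{a:strong}, $E[Y_{\cD(L)}]=\cV(\cD)$ for every regime $\cD$.
\item[(c)] Conversely, if $E(\omega Y)=\Delta$ in a stratum for every choice of the weights, then Assumption~\ref{a:weak} holds there. If $E(a\omega YI_a)=E(Y_a)$ for both $a$ and every choice of the weights, then Assumption~\ref{a:strong} holds there.
\end{enumerate}
\end{theorem}

The next lemma relates these assumptions to earlier ones.

\begin{lemma}\label{lem:suff}
Suppose that Assumptions~\ref{a:latent} and \ref{a:indep} hold, and let $\phi\in L^2(U)$.
\begin{enumerate}
\item[(i)] If $\Cov\{\phi(U),p_1(z,U)\}$ does not depend on $z$, then $\phi\in\cN$. The converse holds if both $\cG_b$ are the constants and Assumption~\ref{a:rel} holds.
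\item[(ii)] If, for both $b$, $\phi$ lies in the $L^2(U)$ closure of $\{E[g(Y_b)|U]:g\in\cG_b,\ E[g(Y_b)^2]<\infty\}$, then $\phi\in\cN$.
\item[(iii)] Let $Z$ be finite, with $\Pr(A=b|Z)>0$, and let $\cG_b$ contain all bounded measurable functions. Suppose for both $b$ that, whenever two mixtures over $z$ of the laws of $Y_b$ given $(A=b,Z=z)$ are stochastically ordered, the corresponding mixtures for $Y_{-b}$ given $(A=b,Z=z)$ are ordered in the same way. Then Assumption~\ref{a:strong} holds.
\end{enumerate}
\end{lemma}

Take $Z$ binary and both $\cG_b$ to be the constants. Then $E(\omega)=0$ and $E(\omega I_1)=1$ force $\omega=Z/(\delta f)$, so \eqref{eq:V} is \eqref{eq:ct}. By (i), Assumption~\ref{a:weak} is exactly $\Cov(\widetilde\delta,\widetilde\gamma)=0$, and independent compliance type implies Assumption~\ref{a:strong}. We thus recover Theorem 2.1 of \citet{cui2021a}. For general $Z$, (i) with $\phi=\widetilde\gamma$ is the condition of \citet{chen2025} and \citet{dong2025}, and their additive instrument model $p_1(z,u)=\alpha(z)+\xi(u)$ satisfies (i) for every $\phi$. The hypothesis in (iii) is the pair of Conditions S$_1$ and S$_0$ of \citet{hanxu2023}.

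Since $\cN$ is linear, $\widetilde\gamma$ may be the sum of a part satisfying (i) and a part satisfying (ii). Homogeneity is therefore needed only for the part of the treatment effect that leaves no trace in the outcome distributions. For instance, if $\mu_1$ and $\mu_{-1}$ are nonconstant affine functions of a scalar $U$, then Assumption~\ref{a:strong} holds with affine $\cG_b$, whatever the treatment mechanism.

\subsection{Identification without homogeneity}

We now give conditions under which no homogeneity is needed. They ask for enough variation with $U$, either in the outcome or in compliance.

\begin{assumption}\emph{(Outcome completeness)}\label{a:out}
For both $b$ and all $w\in L^2(Z)$, if $E\{w(Z)g(Y)I_b\}=0$ for all $g\in\cG_b$, then $E\{w(Z)I_b|U\}=0$.
\end{assumption}

\begin{lemma}\label{lem:complete}
Under Assumptions~\ref{a:latent} and \ref{a:indep}, each of the following implies Assumption~\ref{a:out}.
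\begin{enumerate}
\item[(i)] For both $b$, $\cG_b$ contains all bounded measurable functions, and $E\{\phi(U)|Y_b\}=0$ with $\phi\in L^2(U)$ implies $\phi=0$.
\item[(ii)] $p_1(z,u)=\alpha_1(z)+\sum_{j=2}^r\alpha_j(z)\xi_j(u)$ for some unknown square-integrable functions, and $\dim\cR_b\geq r$ for both $b$.
\end{enumerate}
\end{lemma}

The representation in (ii) exists whenever $U$ takes at most $r$ values, and the dimension condition is observable. It also allows a continuous $U$. For $r=2$, with both $\cR_b$ two-dimensional, Assumption~\ref{a:rel} amounts to linear independence of $1,\alpha_1,\alpha_2$. The additive model ($\alpha_2$ constant) and the multiplicative model of \citet{liu2025} ($\alpha_1=0$) are both degenerate members of this family.

\begin{assumption}\emph{(Instrument completeness)}\label{a:ins}
If $\phi\in L^2(U)$ and $E\{\phi(U)I_1|Z\}$ is almost surely constant, then $\phi=0$.
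\end{assumption}

\begin{assumption}\emph{(Latent overlap)}\label{a:over}
$\epsilon\leq p_1(Z,U)\leq1-\epsilon$ for some $\epsilon>0$.
\end{assumption}

\begin{theorem}\label{thm:complete}
Suppose that Assumptions~\ref{a:latent} and \ref{a:indep} hold.
\begin{enumerate}
\item[(a)] Under Assumptions~\ref{a:rel} and \ref{a:out}, every $\phi\in L^2(U)$ is removable, so that $E[Y_{\cD(L)}]=\cV(\cD)$. Moreover,
\begin{equation}\label{eq:full}
E\{w_a(Z)I_b|U\}=I\{a=b\},
\end{equation}
and $E\{g(Y_a)\}=E\{w_a(Z)g(Y)\}$ for every bounded $g$.
\item[(b)] Under Assumptions~\ref{a:ins} and \ref{a:over}, Assumption~\ref{a:rel} holds for all finite-dimensional $\cG_1,\cG_{-1}$. Suppose further that, for $a=\pm1$, the equation
\begin{equation}\label{eq:bridge}
E\{Y-h_a(Y)I_{-a}|Z\}=\theta_a
\end{equation}
is solved by a constant $\theta_a$ and a function $h_a$ with $E\{h_a(Y)^2I_{-a}\}<\infty$. Then every such solution has $\theta_a=E(Y_a)$, and Assumption~\ref{a:strong} holds with $\cG_{-a}=\spn\{1,y,h_a\}$.
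\end{enumerate}
\end{theorem}

Equation~\eqref{eq:full} says that the reweighted population complies perfectly at every level of $U$. In particular $E(\omega I_1|U)=1$, so independent compliance type holds for the constructed weight as a conclusion of the theorem.

\begin{remark}\label{rem:logit}
Part (b) covers familiar models with a continuous confounder. Let $U$ be real and bounded, and let $p_1(z,u)=\expit\{\alpha(z)+u\}$, where $\alpha$ is unknown and bounded and $\alpha(Z)$ has infinite support, however narrow. Then Assumptions~\ref{a:ins} and \ref{a:over} hold. Equation~\eqref{eq:bridge} is solvable if, for example, $Y_a=\psi_a(U+\varepsilon_a)$ for unknown strictly increasing polynomials $\psi_a$ and errors $\varepsilon_a\indep U$ with arbitrary laws having all moments.
\end{remark}

For a discrete confounder, no completeness assumption has to be made. We determine exactly when identification is generic, in the sense familiar from latent class analysis \citep{allman2009}, and we allow any number of treatments. Let $A$, $Z$, $Y$ and $U$ take $m\geq2$, $k\geq1$, $d\geq2$ and $K\geq2$ values, respectively, and fix a law of $Z$ with full support. Under Assumptions~\ref{a:latent} and \ref{a:indep}, the model in a stratum has parameter
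\[
\vartheta=\big\{\Pr(U=u),\ \Pr(A=a|Z=z,U=u),\ \Pr(Y_a=y|U=u)\big\},
\]
which ranges freely over a product $\Theta$ of closed simplices.

\begin{theorem}\label{thm:threshold}
\begin{enumerate}
\item[(a)] Suppose that $k\geq(m-1)K+1$ and $d\geq K$. Then, for Lebesgue-almost every $\vartheta\in\Theta$ and every $a$, the equations
\[
E\{w_a(Z)\}=1,\qquad E[w_a(Z)I\{A=b,Y=y\}]=0\quad\text{for all $b\neq a$ and all $y$}
\]
have a solution. Every member of $\Theta$ with the same observed law as $\vartheta$ satisfies $\Pr(Y_a=y)=E[w_a(Z)I\{A=a,Y=y\}]$. In particular, the values and the optimal treatment are identified.
\item[(b)] If either inequality fails, there is a nonempty open subset of $\Theta$, each point of which has the same observed law as two members of $\Theta$ with different, unique, optimal treatments.
\end{enumerate}
\end{theorem}

The formula in (a) does not involve $K$. For two treatments, the instrument needs exactly one more level than the confounder.

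\subsection{Limits of identification}

Assumption~\ref{a:rel} becomes more demanding as $\cG_b$ grows. The next theorem shows that it is necessary for identification by any method, when the outcome is allowed to take any real value.

\begin{theorem}\label{thm:converse}
Fix $\cG_1,\cG_{-1}$ and one of Assumptions~\ref{a:weak}, \ref{a:strong} and \ref{a:out}. Let $\mathcal M$ be the model defined in a stratum by that assumption and Assumptions~\ref{a:latent} and \ref{a:indep}. Suppose that the true law belongs to $\mathcal M$ and satisfies Assumption~\ref{a:over}. If Assumption~\ref{a:rel} holds, then $\Delta$ is identified in $\mathcal M$. If it fails, then every real number is the value of $\Delta$ under some member of $\mathcal M$ with the same observed law. Hence the optimal treatment is identified in $\mathcal M$ if and only if Assumption~\ref{a:rel} holds.
\end{theorem}

\begin{remark}\label{rem:binary}
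A richer instrument is essential for going beyond the Wald rule. Let $Z$ be binary with $\delta\neq0$, and let Assumption~\ref{a:over} hold. The construction in Appendix~\ref{app:converse} moves $\Delta$ to the Wald ratio without changing the observed law. Since that ratio is $E(\widetilde\delta\widetilde\gamma)/\delta$, the new law satisfies $\Cov(\widetilde\delta,\widetilde\gamma)=0$. Thus any model that contains the model of \citet{cui2021a} and identifies the optimal regime must return their rule at such a law.
\end{remark}

Each half of Theorem~\ref{thm:complete} pairs one completeness assumption with an observable solvability condition. One would like to assume both kinds of completeness and dispense with solvability. This is not possible.

\begin{theorem}\label{thm:counter}
There are two laws, with countable $Z$ and $U$ and bounded outcomes, that have the same observed distribution and have $\Delta=1/3$ and $\Delta=-1/6$, respectively. Both satisfy Assumptions~\ref{a:latent}, \ref{a:indep}, \ref{a:ins} and \ref{a:over}, and the completeness condition in Lemma~\ref{lem:complete}(i). The two completeness conditions hold even for all $\phi\in L^1(U)$.
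\end{theorem}

\section{A doubly robust classification-based estimator}\label{sec:est}

Let $\cG_1$ and $\cG_{-1}$ be finite-dimensional and let Assumptions~\ref{a:latent}--\ref{a:weak} hold. We show in Appendix~\ref{app:est} that \eqref{eq:bridge} then has a solution with $h_a(\cdot,l)\in\cG_{-a}$ and $\theta_1(L)-\theta_{-1}(L)=\Delta(L)$. Within a stratum, \eqref{eq:bridge} is a linear IV regression of $Y$ on an intercept and the terms $g(Y)I_{-a}$, with $g$ in a basis of $\cG_{-a}$. Write $e_a=Y-h_a(Y,L)I_{-a}-\theta_a(L)$.

From an independent sample, obtain estimates $\widehat w_a(Z,L)$, $\widehat\theta_a(L)$ and $\widehat h_a(\cdot,l)\in\cG_{-a}$, and let $\widehat e_a$ be the corresponding residual. Define
\[
\widehat W=\sum_{a=\pm1}a\big\{\widehat\theta_a(L)+\widehat w_a(Z,L)\,\widehat e_a\big\},\qquad
\widehat\cD\in\arg\min_{\cD\in\Pi}\PP_n\big[|\widehat W|\,I\{\sign(\widehat W)\neq\cD(L)\}\big],
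\]
where $\PP_n$ averages over $n$ independent observations and $\Pi$ is a countable class of regimes with VC dimension $v\geq1$. The form of the estimator and of the following bound is that of doubly robust policy learning \citep{athey2021}. In the theorem, expectations are conditional on the auxiliary sample and norms average over $L$.

\begin{theorem}\label{thm:est}
Suppose that Assumptions~\ref{a:latent}--\ref{a:weak} hold and that $w_a,e_a,\widehat w_a,\widehat e_a$ and $\widehat W$ are square integrable. Then
\begin{equation}\label{eq:bias}
E(\widehat W|L)-\Delta(L)=\sum_a a\,E\{(\widehat w_a-w_a)(\widehat e_a-e_a)|L\}.
\end{equation}
Writing $V(\cD)=E[Y_{\cD(L)}]$, we have, for a universal constant $C$,
\[
E\Big\{\sup_{\cD\in\Pi}V(\cD)-V(\widehat\cD)\Big\}\leq C\|\widehat W\|_2\sqrt{v/n}+\sum_a\|\widehat w_a-w_a\|_2\,\|\widehat e_a-e_a\|_2 .
\]
\end{theorem}

Thus $\widehat W$ is conditionally unbiased for $\Delta(L)$ if, for each arm, either the weight or the regression \eqref{eq:bridge} is correct.

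\section{A numerical example}\label{sec:example}

This example uses exact probabilities. There are no covariates, $Y$ is binary, $Z$ is uniform on $\{0,1,2\}$, and $U$ has two equally likely classes. The treatment probabilities at $z=0,1,2$ are $(0.2,0.5,0.8)$ in the first class and $(0.4,0.4,0.5)$ in the second. Over the two classes, $\mu_1=(0.6,0.2)$ and $\mu_{-1}=(0.3,0.8)$. Hence $E(Y_1)=0.40$, $E(Y_{-1})=0.55$, and treatment is harmful on average. Table~\ref{tab} gives the observed law and the weights, with $\cG_b$ the space of all functions on $\{0,1\}$.

\begin{table}[h]
\centering
\caption{Probabilities of $(A,Y)$ given $Z=z$, and the weights.}\label{tab}
\medskip
\begin{tabular}{c|cccc|rr}
$z$ & $(1,1)$ & $(1,0)$ & $(-1,1)$ & $(-1,0)$ & $w_1(z)$ & $w_{-1}(z)$\\ \hline
0 & 0.10 & 0.20 & 0.360 & 0.340 & $13$ & $-7$\\
1 & 0.19 & 0.26 & 0.315 & 0.235 & $-28$ & $22$\\
2 & 0.29 & 0.36 & 0.230 & 0.120 & $18$ & $-12$
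\end{tabular}
\end{table}

The Wald ratios for the pairs $(0,1)$, $(1,2)$ and $(0,2)$ are $0.3$, $0.075$ and $6/35$. All recommend the wrong treatment, so the necessary and sufficient condition of \citet{cui2021b} fails for every pair. The ratios differ, which rules out the conditions of \citet{chen2025} and \citet{dong2025}. The two potential outcomes order the classes in opposite ways, so the conditions of \citet{hanxu2023} fail too. Bounds based only on Assumptions~\ref{a:latent} and \ref{a:indep} do not determine the sign. Indeed, one may declare $20\%$ of the first class and $50\%$ of the second to be never-takers with $Y_1=1$, rescaling the treatment probabilities of the rest. This preserves the observed law and gives $\Delta=0.09$.

In contrast, $w_1$ cancels the two columns with $A=-1$, and $w_{-1}$ cancels the two with $A=1$. Lemma~\ref{lem:complete}(ii) applies with $r=2$, and $E(w_1Y)=0.40$ and $E(w_{-1}Y)=0.55$ are the true values.

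\section{Dynamic treatment regimes}\label{sec:dyn}

Suppose that $(L_t,U_t)$, $Z_t$ and $A_t$ are realized in that order for $t=1,\dots,\tau$, followed by a bounded outcome $Y=L_{\tau+1}$. Each $A_t$ has finitely many values. Overbars denote histories, and $H_t=(\bar L_t,\bar Z_{t-1},\bar A_{t-1})$. A regime $\cD$ assigns $\cD_t(\bar L_t,\bar A_{t-1})$ at stage $t$ and yields the outcome $Y_{\cD}$.

\begin{assumption}\emph{(Sequential IV and completeness)}\label{a:dyn}
For every $t$:
\begin{enumerate}
\item[(i)] $Z_t\indep\bar U_t|H_t$.
\item[(ii)] Given the whole past, $(L_{t+1},U_{t+1})$ is drawn from a kernel $\kappa_t(\cdot|\bar L_t,\bar U_t,\bar A_t)$ that is unchanged by interventions on the treatments.
\item[(iii)] For each $b$ and bounded $r(H_t,\bar U_t)$, if
\[
E\Big\{r(H_t,\bar U_t)\int g(l_{t+1})\,d\kappa_t(l_{t+1},u_{t+1}|\bar L_t,\bar U_t,\bar A_{t-1},b)\,\Big|\,H_t\Big\}=0
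\]
for all bounded $g$, then $r=0$ almost surely.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:dyn}
Under Assumption~\ref{a:dyn}, suppose that bounded functions $w_{t,a}(Z_t,H_t)$ satisfy $E(w_{t,a}|H_t)=1$ and $E[w_{t,a}I\{A_t=b\}g(L_{t+1})|H_t]=0$ for all $b\neq a$ and all bounded $g$. Then, for every regime,
\[
E(Y_{\cD})=E\Big[Y\prod_{t=1}^{\tau}w_{t,A_t}(Z_t,H_t)\,I\{A_t=\cD_t(\bar L_t,\bar A_{t-1})\}\Big].
\]
\end{theorem}

This identifies optimal multi-arm and dynamic regimes without the additive instrument condition of \citet{chen2025}.

\section{Discussion}\label{sec:disc}

We have shown that an instrument with enough levels identifies optimal treatment regimes without homogeneity, and we have determined how many levels are enough when the confounder is discrete.

Some untestable restriction on $U$ must remain, as the construction in Appendix~\ref{app:converse} shows. Ours is completeness, or a bound on the number of latent classes. For a binary instrument our formula reduces to that of \citet{cui2021a}, and Theorem~\ref{thm:threshold}(b) and Remark~\ref{rem:binary} explain why. The weights extrapolate and can be large when Assumption~\ref{a:rel} nearly fails, so estimation may need large samples. We have not studied efficiency bounds, finite-sample performance, or the choice of $\cG_b$ from data.

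\appendix
\bigskip
\begin{center}{\LARGE Appendix}\end{center}

\noindent Assumptions~\ref{a:latent} and \ref{a:indep} give, for $\phi\in L^2(U)$, $w\in L^2(Z)$ and $g(Y_a)$ square integrable,
\begin{gather}
T_1\phi+T_{-1}\phi=E(\phi),\qquad E\{g(Y_a)I_b|Z\}=T_b\big[E\{g(Y_a)|U\}\big],\label{eq:b1}\\
E\{w\,T_b\phi\}=E\big[\phi(U)\,E\{w(Z)I_b|U\}\big],\label{eq:b2}\\
E(Y|Z)=E(\mu_a)+T_{-a}(\mu_{-a}-\mu_a).\label{eq:b3}
\end{gather}
The last identity follows from $Y=Y_a+(Y_{-a}-Y_a)I_{-a}$. Each $T_b$ is a contraction from $L^2(U)$ to $L^2(Z)$.

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Define the linear functional $B(\phi)=E(w_1T_{-1}\phi)+E(w_{-1}T_1\phi)$. By \eqref{eq:b1} and $E(w_1)=1$,
\[
E(\omega T_1\phi)=E\big[w_1\{E(\phi)-T_{-1}\phi\}\big]-E(w_{-1}T_1\phi)=E(\phi)-B(\phi).
\]
Since $E(\omega)=0$, we also have $E(\omega T_{-1}\phi)=-E(\omega T_1\phi)$. As $E(YI_a|Z)=T_a\mu_a$, it follows that
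\begin{equation}\label{eq:key}
E(a\omega YI_a)=E(Y_a)-B(\mu_a),\qquad E(\omega Y)=\Delta-B(\widetilde\gamma).
\end{equation}

We claim that $\phi\in\cN$ if and only if $B(\phi)=0$ for every choice of the weights. If \eqref{eq:N} holds, then $w_a\perp\cR_{-a}$ and $E(w_a)=1$ give $B(\phi)=-c+c=0$. Conversely, suppose that $B(\phi)$ always vanishes. The two weights can be varied separately, so there is a constant $c$ with $E(wT_1\phi)=c$ for all $w\in\cW_{-1}$ and $E(wT_{-1}\phi)=-c$ for all $w\in\cW_1$. Hence $T_1\phi-c\perp\cW_{-1}$. The set $\cW_{-1}$ spans $\cR_1^\perp$, because $v+\{1-E(v)\}w_{-1}\in\cW_{-1}$ for every $v\in\cR_1^\perp$. As $\cR_1$ is closed, $T_1\phi-c\in\cR_1$. The same argument gives $T_{-1}\phi+c\in\cR_{-1}$.

The claim and \eqref{eq:key} prove (c) and the formula for $\Delta$. Writing $B_L$ for the functional in stratum $L$, \eqref{eq:key} also gives
\[
\cV(\cD)=E[Y_{\cD(L)}]-E\big[B_L(\mu_{-1})\big]-E\big[I\{\cD(L)=1\}B_L(\widetilde\gamma)\big].
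\]
Under Assumption~\ref{a:weak} the last term vanishes, and the middle term does not involve $\cD$. Under Assumption~\ref{a:strong} both vanish. This proves (a) and (b).
\end{proof}

\section{Proofs of Lemmas~\ref{lem:suff} and \ref{lem:complete}}

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
(i) Let $\pi(Z)=\Pr(A=1|Z)$, so that $\pi\in\cR_1$ and $1-\pi\in\cR_{-1}$. By Assumption~\ref{a:indep},
\[
T_1\phi(z)=E(\phi)\pi(z)+\Cov\{\phi(U),p_1(z,U)\}.
\]
If the covariance is a constant $c$, then $T_1\phi-c=E(\phi)\pi$ and $T_{-1}\phi+c=E(\phi)(1-\pi)$. For the converse, \eqref{eq:N} reads $T_1\phi=c+s\pi$ and $T_{-1}\phi=-c+s'(1-\pi)$. The sum of these is $E(\phi)$ and $\pi$ is not constant. So $s=s'=E(\phi)$, and the covariance equals $c$.

(ii) By \eqref{eq:b1} and continuity of $T_b$, we have $T_b\phi\in\cR_b$ for both $b$. Take $c=0$.

(iii) Let $w\perp\cR_b$. The numbers $w(z)\Pr(Z=z,A=b)$ sum to zero, so they form a multiple of the difference of two probability vectors. Unless they all vanish, orthogonality says that the two resulting mixtures of the laws of $Y_b$ given $(A=b,Z=z)$ coincide. Applying the hypothesis in both directions, the mixtures for $Y_{-b}$ coincide as well. In either case $E(wY_aI_b)=0$ for both $a$. Hence $T_b\mu_a\in\cR_b$, and we take $c=0$.
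\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
By \eqref{eq:b2}, $E\{w(Z)I_b|U\}=0$ if and only if $w$ is orthogonal to the range of $T_b$. Assumption~\ref{a:out} is therefore equivalent to
\begin{equation}\label{eq:range}
T_b\phi\in\cR_b\quad\text{for all $\phi\in L^2(U)$ and both $b$.}
\end{equation}
(i) Let $w\perp\cR_b$ and $\phi(U)=E\{w(Z)I_b|U\}$. For bounded $g$, Assumption~\ref{a:latent} gives $0=E\{w(Z)g(Y_b)I_b\}=E\{\phi(U)g(Y_b)\}$. Thus $E\{\phi(U)|Y_b\}=0$ and $\phi=0$.

(ii) The function $p_{-1}=1-p_1$ has the same form as $p_1$, so the range of each $T_b$ has dimension at most $r$ and is closed. By \eqref{eq:b1} it contains $E\{g(Y)I_b|Z\}$ for bounded $g$, and by truncation it contains $\cR_b$. Since $\dim\cR_b\geq r$, it equals $\cR_b$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:complete} and Remark~\ref{rem:logit}}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
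(a) By \eqref{eq:range}, every $\phi$ satisfies \eqref{eq:N} with $c=0$, and Theorem~\ref{thm:main}(b) applies. Assumption~\ref{a:out} gives $E(w_aI_{-a}|U)=0$, and Assumption~\ref{a:indep} gives $E(w_a|U)=1$. This proves \eqref{eq:full}. Finally,
\[
E\{w_ag(Y)\}=\sum_bE\big[E(w_aI_b|U)\,E\{g(Y_b)|U\}\big]=E\{g(Y_a)\}.
\]

(b) By Assumption~\ref{a:over}, $E\{g(Y_b)^2\}\leq\epsilon^{-1}E\{g(Y)^2I_b\}$, so \eqref{eq:b1} applies to every $g\in\cG_b$ and to $h_a$. By \eqref{eq:b1}, Assumption~\ref{a:ins} holds for $T_{-1}$ as well as for $T_1$. If $\cG_b$ is finite-dimensional, no closure is needed in the definition of $\cR_b$. Then $1\in\cR_b$ would give $T_b\phi=1$ for some $\phi$, whence $\phi=0$, a contradiction.

Let $(h_a,\theta_a)$ solve \eqref{eq:bridge} and put $\eta=E\{h_a(Y_{-a})|U\}$. By \eqref{eq:b3},
\[
T_{-a}(\mu_{-a}-\mu_a-\eta)=\theta_a-E(\mu_a).
\]
The right side is constant, so $\eta=\mu_{-a}-\mu_a$ and $\theta_a=E(Y_a)$. Both $\mu_{-a}$ and $\mu_a=\mu_{-a}-\eta$ have the form $E\{g(Y_{-a})|U\}$ with $g\in\spn\{1,y,h_a\}$. Lemma~\ref{lem:suff}(ii) gives Assumption~\ref{a:strong}.
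\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:logit}]
Overlap is immediate. The function $t\mapsto E\{\phi(U)\expit(t+U)\}$ is holomorphic on the strip $|\mathrm{Im}\,t|<\pi/2$, where the logistic function is bounded by one. If $T_1\phi$ is constant, this function is constant on the support of $\alpha(Z)$. That support has an accumulation point, so the function is constant on $\mathbb R$. Its derivative is, up to reflection, the convolution of the signed measure $\phi\,dF_U$ with the logistic density. The Fourier transform of that density has no zeros, so $\phi=0$.

In the outcome model, $\mu_{-a}-\mu_a$ is a polynomial in $u$. The linear map $P\mapsto E\{P(\cdot+\varepsilon_{-a})\}$ preserves the degree and leading coefficient of a polynomial, so some $P$ is mapped to $\mu_{-a}-\mu_a$. By \eqref{eq:b3}, $h_a=P\circ\psi_{-a}^{-1}$ solves \eqref{eq:bridge}.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}

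\begin{proof}
Label the treatments $1,\dots,m$. Let $\pi$ be the row vector of class probabilities, $X_a$ the $k\times K$ matrix with entries $\pi_u\Pr(A=a|Z=z,U=u)$, and $F_a$ the $K\times d$ matrix with entries $\Pr(Y_a=y|U=u)$. The observed probabilities $\Pr(A=a,Y=y|Z=z)$ form the matrix $P_a=X_aF_a$, and the law of $Y_a$ is $\pi F_a$. With $\one$ a column of ones, the interior of $\Theta$ is parametrized by the triples $(\pi,X,F)$ with positive entries such that
\begin{equation}\label{eq:con}
\pi\one=1,\qquad \sum_aX_a=\one\pi,\qquad F_a\one=\one .
\end{equation}
These identities hold on all of $\Theta$. For fixed $a$ and positive $\pi$, the matrices $(X_b)_{b\neq a}$ range over a set with nonempty interior in $\mathbb R^{k\times(m-1)K}$.

(a) Consider the conditions that each $F_a$ has rank $K$ and that each matrix $[\one,(X_b)_{b\neq a}]$ has full column rank $(m-1)K+1$. By the two inequalities and the preceding observation, each condition holds somewhere in $\Theta$. Each therefore fails only within the zero set of a polynomial that does not vanish identically on $\Theta$, and all of them hold almost everywhere.

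At such a point, $P_b$ has rank $K$ and the same column space as $X_b$. Hence there is a row vector $\lambda$ with $\lambda\one=1$ and $\lambda P_b=0$ for all $b\neq a$. These are the equations of the theorem, with $\lambda_z=w_a(z)\Pr(Z=z)$. Take any solution $\lambda$, and any $(\pi',X',F')$ in $\Theta$ with the same observed law. The column space of $X_b'$ has dimension at most $K$ and contains that of $P_b$, so the two are equal. Thus $\lambda X_b'=0$ for $b\neq a$. By \eqref{eq:con}, $\lambda X_a'=\pi'$, and so $\lambda P_a=\pi'F_a'$.

(b) We first choose an interior point $\vartheta_0$ at which treatments 1 and 2 are tied. Fix a positive $\pi$.
\begin{itemize}
\item \emph{Case 1: $k\leq(m-1)K$.} Choose $X$ such that $[X_2,\dots,X_m]$ has rank $k$, and let $F_2$ have identical rows.
\item \emph{Case 2: $d<K$.} Choose any interior $X$, and let $F_2$ have rank $d$.
\end{itemize}
In both cases there is a nonzero row vector $x_0$ with $x_0F_2=0$, and $x_0\one=x_0F_2\one=0$. So $x_0$ is not proportional to $\pi$, and there is a column $v$ with $\pi v=0$ and $x_0v\neq0$. Let $\mathbf y$ be the column of outcome values. Take a small row vector $e$ with $e\one=0$ and $(x_0v)(e\mathbf y)>0$, and set $F_1=F_2+ve$. Then
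\[
\pi F_1\mathbf y=\pi F_2\mathbf y,\qquad x_0F_1\mathbf y>0.
\]
For $b\geq3$, choose $F_b$ with $\pi F_b\mathbf y<\pi F_2\mathbf y$.

Next, for $\vartheta$ near $\vartheta_0$ and small $|t|$, we define a parameter $\vartheta^t$ with the same observed law. In Case 1, the Moore--Penrose inverse of $[X_2,\dots,X_m]$ provides columns $\phi_b$, continuous in $\vartheta$, with $\sum_{b\geq2}X_b\phi_b=\one$. Put $M_b=\mathrm{Id}+t\phi_bx_0$, so that $M_b\one=\one$, and make the replacements
\[
\pi\to\pi+tx_0,\qquad X_b\to X_bM_b,\qquad F_b\to M_b^{-1}F_b\quad(b\geq2).
\]
In Case 2, let $x$ be the orthogonal projection of $x_0$ onto the left null space of $F_2$. It is continuous in $\vartheta$ because $F_2$ has full column rank, and $x\one=0$. Make the replacements
\[
\pi\to\pi+tx,\qquad X_2\to X_2+t\one x .
\]
In both cases \eqref{eq:con} and every product $X_aF_a$ are preserved, the entries remain positive, and $\vartheta^t$ is continuous in $(\vartheta,t)$.

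At $\vartheta_0$, neither $F_1$ nor $F_2$ changes; in Case 1 this is because $M_2F_2=F_2$. So $E(Y_1)$ increases by $t\,x_0F_1\mathbf y$ and $E(Y_2)$ stays the same. Fix a small $t>0$. Then treatment 1 is uniquely optimal at $\vartheta_0^{t}$ and treatment 2 is uniquely optimal at $\vartheta_0^{-t}$. By continuity, the same is true of $\vartheta^t$ and $\vartheta^{-t}$ for every $\vartheta$ in a neighborhood of $\vartheta_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

\begin{proof}
Assumption~\ref{a:out} implies Assumption~\ref{a:strong} by \eqref{eq:range}, and Assumption~\ref{a:strong} implies Assumption~\ref{a:weak}. The first assertion therefore follows from Theorem~\ref{thm:main}.

Let $N$ be Bernoulli with mean $\epsilon$ and independent of $(Z,U,Y_1,Y_{-1})$. For a real number $s$, define
\[
U'=(U,N),\qquad p_1'(Z,U')=\frac{1-N}{1-\epsilon}\,p_1(Z,U),\qquad Y_1'=Y_1+sN,\qquad Y_{-1}'=Y_{-1}.
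\]
By Assumption~\ref{a:over}, $p_1'$ is a probability. Draw the new treatment with this probability, independently of the potential outcomes given $(Z,U')$. Assumptions~\ref{a:latent} and \ref{a:indep} continue to hold. Averaging $p_1'$ over $N$ returns $p_1$, and nobody with $N=1$ is treated. Hence the observed law is unchanged, and so are $\cR_1$ and $\cR_{-1}$. The new effect is $\Delta+s\epsilon$, which is arbitrary.

Now suppose that Assumption~\ref{a:rel} fails; by symmetry, say $1\in\cR_{-1}$. For $\phi'\in L^2(U')$, write $\phi_0=\phi'(\cdot,0)$. The operators of the new law satisfy
\[
T_1'\phi'=T_1\phi_0,\qquad T_{-1}'\phi'=T_{-1}\phi_0+\{E(\phi')-E(\phi_0)\}.
\]
Since $\cR_{-1}$ contains the constants, $\phi'$ satisfies \eqref{eq:N} under the new law, with the same $c$, whenever $\phi_0$ does under the old. Because $\mu_a'(\cdot,0)=\mu_a$, Assumptions~\ref{a:weak} and \ref{a:strong} are each preserved. So is \eqref{eq:range}, and hence Assumption~\ref{a:out}.
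\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}

\begin{proof}
We index the two laws by $\iota=\pm1$. Let $\cJ_1$ be the odd and $\cJ_{-1}$ the even positive integers. Under law $\iota$, set $(m_j,\rho_j)=(\iota/2,1)$ for $j\in\cJ_\iota$, and $(m_j,\rho_j)=(0,2^{-j})$ otherwise. Let $U=(J,S)$, with $j\geq1$, $s=\pm1$ and
\[
\Pr\{U=(j,s)\}=2^{-j}(1+sm_j)/2 .
\]
Let $Z$ be independent of $U$, with the same distribution under both laws and positive mass at every integer. Define $p_1$ by
\[
\Pr\{U=(j,s)\}\,p_1\{z,(j,s)\}=\frac{2^{-j}}{16}\big[2+I\{z=j\}+s\,2^{-j}\rho_j^{-1}I\{z=-j\}\big].
\]
The bracket lies in $[1,3]$, so $1/12\leq p_1\leq3/4$. Given $U$, and independently of $(Z,A)$, draw a sign $R$ with $E(R|U)=\rho_JS$. Set $Y_1=R+1/J$, which determines $(J,R)$. On the toss of an independent fair coin, let $Y_{-1}$ be either $R+1/J$ or $-R+1/J'$, where $J'$ is an independent copy of $J$. Then $\Delta=E(R)=\sum_j2^{-j}m_j$, which is $1/3$ for $\iota=1$ and $-1/6$ for $\iota=-1$.

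Identify the outcome $\sigma+1/j$ with the pair $(j,\sigma)$. The Markov kernel $Q$ from $(J,R)$ to $Y_{-1}$ acts on summable arrays by
\[
(\nu Q)(j,\sigma)=\tfrac12\nu(j,\sigma)+\tfrac12\,2^{-j}\sum_i\nu(i,-\sigma).
\]
If $\nu Q=0$, then summing over $j$ shows that $\nu$ is a multiple of $x(j,\sigma)=\sigma2^{-j}/4$. Conversely, $xQ=0$.

\emph{The observed laws agree.} Summing over $s$ gives
\[
\Pr(J=j,R=\sigma,A=1|Z=z)=\frac{2^{-j}}{16}\big[2+I\{z=j\}+\sigma2^{-j}I\{z=-j\}\big],
\]
which does not depend on $\iota$. Also, $\Pr(J=j,R=\sigma)=2^{-j}(1+\sigma m_j)/2$ differs between the two laws by $x$. The arrays $\Pr(J=j,R=\sigma,A=-1|Z=z)$ therefore differ by $x$, and $Q$ annihilates this difference.

\emph{Instrument completeness.} The differences $T_1\phi(j)-T_1\phi(0)$ and $T_1\phi(-j)-T_1\phi(0)$ are nonzero multiples of $\phi(j,1)+\phi(j,-1)$ and $\phi(j,1)-\phi(j,-1)$, respectively. If $T_1\phi$ is constant, then $\phi=0$.

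\emph{Outcome completeness.} For $\phi\in L^1(U)$, let $\zeta(u)=\phi(u)\Pr(U=u)$, a summable array, and let $\nu(j,\sigma)=E[\phi(U)I\{J=j,R=\sigma\}]$. Then
\[
\nu(j,1)+\nu(j,-1)=\zeta(j,1)+\zeta(j,-1),\qquad \nu(j,1)-\nu(j,-1)=\rho_j\{\zeta(j,1)-\zeta(j,-1)\}.
\]
If $E(\phi|Y_1)=0$, then $\nu=0$ and so $\zeta=0$. If $E(\phi|Y_{-1})=0$, then $\nu=cx$ for some $c$. This gives $\zeta(j,1)-\zeta(j,-1)=c/2$ for each of the infinitely many $j\notin\cJ_\iota$. Summability forces $c=0$, and again $\zeta=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:est}}\label{app:est}

\begin{proof}
Let $c$ be the constant in \eqref{eq:N} for $\widetilde\gamma$, and set $\theta_a=E(Y_a)+c$. By \eqref{eq:b3}, $E(Y|Z)-\theta_a\in\cR_{-a}$. As $\cG_{-a}$ is finite-dimensional, this function equals $E\{h_a(Y)I_{-a}|Z\}$ for some $h_a\in\cG_{-a}$. Hence $E(e_a|Z,L)=0$ and $\theta_1-\theta_{-1}=\Delta$.

It follows that $E(\widehat w_ae_a|L)=0$. The definition of $\cW_a$ gives $E\{w_a(\widehat e_a-e_a)|L\}=\theta_a-\widehat\theta_a$. Therefore
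\[
E(\widehat\theta_a+\widehat w_a\widehat e_a|L)=\theta_a+E\{(\widehat w_a-w_a)(\widehat e_a-e_a)|L\},
\]
which proves \eqref{eq:bias}. Denote either side of \eqref{eq:bias} by $\beta(L)$, let $P$ be expectation over a new observation, and write $\chi_{\cD}=I\{\cD(L)=1\}$. The regime $\widehat\cD$ maximizes $\PP_n(\widehat W\chi_{\cD})$ over $\Pi$. So, for every $\cD\in\Pi$,
\[
V(\cD)-V(\widehat\cD)=P\{(\widehat W-\beta)(\chi_{\cD}-\chi_{\widehat\cD})\}
\leq2\sup_{\cD'\in\Pi}\big|(\PP_n-P)(\widehat W\chi_{\cD'})\big|+P|\beta| .
\]
The Cauchy--Schwarz inequality bounds $P|\beta|$ by $\sum_a\|\widehat w_a-w_a\|_2\|\widehat e_a-e_a\|_2$. For the supremum we use the maximal inequality for VC classes \citep[Theorems 2.6.4 and 2.14.1]{vdv1996}. It states that, for a fixed square-integrable $W$ and a countable class of sets $S$ of VC dimension $v\geq1$,
\[
E\sup_S|(\PP_n-P)(WI_S)|\leq C'\|W\|_2\sqrt{v/n},
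\]
with $C'$ universal. Taking $W=\widehat W$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:dyn}}

\begin{proof}
Let $r_b=E[w_{t,a}I\{A_t=b\}|H_t,\bar U_t]$. For $b\neq a$, Assumption~\ref{a:dyn}(ii) shows that the equation imposed on $w_{t,a}$ is the hypothesis of (iii) with $r=r_b$. So $r_b=0$. By (i), $\sum_br_b=E(w_{t,a}|H_t)=1$, and hence $r_a=1$. Thus $M_t=w_{t,A_t}I\{A_t=\cD_t\}$ satisfies $E(M_t|H_t,\bar U_t)=1$.

Set $Q_{\tau+1}=Y$, and recursively let $Q_t(\bar L_t,\bar U_t,\bar A_{t-1})$ be the integral of $Q_{t+1}$ against $\kappa_t$ with $A_t$ set to $\cD_t$. By (ii), $E(Y_{\cD})=E(Q_1)$ and
\[
E(M_tQ_{t+1}|H_t,\bar U_t)=E(M_t|H_t,\bar U_t)\,Q_t=Q_t .
\]
Since $M_1,\dots,M_{t-1}$ are functions of $H_t$, backward induction gives $E(Y\prod_tM_t)=E(Q_1)$.
\end{proof}

\end{document}
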